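\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\MOD}{mod}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
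\newcommand{\cN}{\mathcal{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}
\title{Tilting finite derived-tame algebras are representation-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a derived-tame algebra with finitely many classical tilting modules is representation-finite. More precisely, the numbers of basic tilting modules and of basic $\tau$-rigid modules of dimension at most~$L$ both have order~$L^\delta$, for an integer~$\delta$ which vanishes exactly in the representation-finite case. For a gentle algebra, we read~$\delta$ off the bound quiver. The proof uses generic decompositions of $g$-vectors and the Euler form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The $\tau$-tilting theory of \cite{AIR} enlarges the class of partial tilting modules to that of \emph{$\tau$-rigid modules}, the modules~$M$ with $\Hom(M,\tau M)=0$. Following \cite{DIJ}, an algebra is \emph{$\tau$-tilting finite} if only finitely many of its indecomposable modules are $\tau$-rigid. Representation-finite algebras are $\tau$-tilting finite, and $\tau$-tilting finite algebras have finitely many basic tilting modules.

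The first implication cannot be reversed even for tame algebras, as the local algebra $k\langle x,y\rangle/(x,y)^2$ shows. Plamondon \cite{Plamondon} proved that it can be reversed for gentle algebras; see also \cite{Mousavand,STV} for special biserial algebras. His theorem was extended to skew-gentle algebras by Chang--Jin--Schroll--Wang \cite{CJSW} and by Garcia--Lavou\'e \cite{GL}. In this note we extend it to all derived-tame algebras, we show that classical tilting modules already detect representation-finiteness, and we determine how fast their number grows.

Only short complexes will matter. Let~$\Lambda$ be an algebra over an algebraically closed field~$k$, and let $m\geq 2$. Consider the indecomposable objects of $D^b(\MOD\Lambda)$ given by complexes of projective modules concentrated in degrees $1-m,\ldots,0$. We say that~$\Lambda$ is \emph{$m$-tame} if, for each~$d$, all but finitely many of those with cohomology of total dimension~$d$ lie in finitely many one-parameter families. Such a family consists of the specializations of a bounded complex of $R$-$\Lambda$-bimodules, free of finite rank over a localization $R=k[t,f^{-1}]$.

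Taking~$H^0$ shows that an $m$-tame algebra is tame. An algebra which is \emph{derived-tame} in the sense of \cite{GK} is $m$-tame for all~$m$. This is the case for gentle algebras \cite{BM}, skew-gentle algebras \cite{BMM}, tubular algebras \cite{HR}, and all algebras derived equivalent to these \cite{GK}.

The \emph{$g$-vector} of a module~$M$ with minimal projective presentation $P_1\to P_0$ is $g(M)=[P_0]-[P_1]\in K_0(\proj\Lambda)$. Let $\cH(\Lambda)$ be the set of $g$-vectors shared by infinitely many indecomposable modules of the same dimension, and put
\[
 \delta(\Lambda)=\dim \operatorname{span}_{\bR}\cH(\Lambda).
\]
For a bound quiver algebra $\Lambda=kQ/I$ over an arbitrary field, the tameness conditions and the number~$\delta(\Lambda)$ refer to $\Lambda\otimes_k\bar k$.

\begin{theorem}\label{theo::finite}
Let $\Lambda=kQ/I$ be derived-tame, or merely $3$-tame. The following are equivalent:
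\begin{enumerate}
 \item $\Lambda$ is representation-finite;
 \item $\Lambda$ is $\tau$-tilting finite;
 \item $\Lambda$ has finitely many basic tilting modules;
 \item $\delta(\Lambda)=0$.
\end{enumerate}
\end{theorem}

By the example above, the hypothesis cannot be weakened to tameness. Now let~$t_\Lambda(L)$ be the number of basic tilting modules of dimension at most~$L$, and let~$r_\Lambda(L)$ be the number of basic $\tau$-rigid modules of dimension at most~$L$.

\begin{theorem}\label{theo::growth}
Let $\Lambda=kQ/I$ be derived-tame, or merely $4$-tame. There are constants $c_1,c_2>0$ such that, for all $L\geq\dim\Lambda$,
\[
 c_1L^{\delta(\Lambda)}\leq t_\Lambda(L)\leq r_\Lambda(L)\leq c_2L^{\delta(\Lambda)}.
\]
\end{theorem}

The same estimate thus holds for $\tau$-tilting and for support $\tau$-tilting modules.

For a gentle algebra, define the \emph{core} to be the subquiver formed by the vertices and arrows which occur in some band. Call a connected component of the core \emph{orientable} if no band in it contains both an arrow and its inverse.

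\begin{theorem}\label{theo::gentle}
If~$\Lambda$ is gentle and its core has~$a$ arrows, $v$~vertices and~$o$ orientable components, then $\delta(\Lambda)=a-v+o$.
\end{theorem}

The proofs rest on the generic decomposition of $g$-vectors over tame algebras (recalled in Section~\ref{sect::generic}) and on two consequences of $m$-tameness (obtained in Section~\ref{sect::two}). In Section~\ref{sect::proof}, we show that tilting modules have $g$-vectors close to the span of~$\cH(\Lambda)$, and we turn sums of elements of~$\cH(\Lambda)$ into tilting modules by repeated Bongartz completions. Strings and bands only appear in Section~\ref{sect::gentle}.

\section*{Conventions and notation}
Algebras are of the form $kQ/I$ with~$Q$ finite and~$I$ admissible, and paths are read from left to right. Modules are finite-dimensional right modules, counted up to isomorphism, and $D=\Hom_k(-,k)$. Tilting and partial tilting modules have projective dimension at most one. We use standard facts from \cite{ASS} freely. The letter~$c$ denotes a positive constant depending only on~$\Lambda$, which may change from one occurrence to the next.

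We put $n=|Q_0|$, identify $K_0(\proj\Lambda)$ with $\bZ^n\subset\bR^n$, and write~$V$ for the span of~$\cH(\Lambda)$. For a quotient algebra~$B$, we view $K_0(\proj B)$ as a coordinate sublattice of~$\bZ^n$. The bilinear form~$\chi$ is defined by $\chi([P],[P'])=\dim\Hom(P,P')$, and we put $q(\theta)=\chi(\theta,\theta)$. If~$M$ and~$N$ have projective dimension at most one, then
\[
 \chi(g(M),g(N))=\dim\Hom(M,N)-\dim\Ext^1(M,N)
\]
and $\Ext^1(M,N)\cong D\Hom(N,\tau M)$. We call them \emph{orthogonal} if $\Ext^1(M,N)$ and $\Ext^1(N,M)$ both vanish.

\section{Generic decompositions and two reduction results}\label{sect::generic}

We first dispose of the base field. Write $\bar M=M\otimes_k\bar k$.

\begin{lemma}[First reduction]\label{lemm::field}
The map $M\mapsto\bar M$ is a bijection from $\tau$-rigid $\Lambda$-modules to $\tau$-rigid $\bar\Lambda$-modules, under which basic modules and tilting modules correspond. If~$\bar\Lambda$ is representation-finite, then so is~$\Lambda$.
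\end{lemma}
\begin{proof}
Extension of scalars commutes with $\Hom$, with minimal presentations and with~$\tau$. It is injective on isomorphism classes by the Noether--Deuring theorem.

Let $\bar P_1\to\bar P_0$ be the minimal presentation of a $\tau$-rigid $\bar\Lambda$-module. It is a presilting complex \cite{AIR}. The presilting elements of $\Hom(\bar P_1,\bar P_0)$ have open orbits under the connected group $\Aut(\bar P_1)\times\Aut(\bar P_0)$, so they form a single Galois-stable orbit. This orbit has a $k$-point, by density if~$k$ is infinite and by Lang's theorem if~$k$ is finite. This proves surjectivity. Applying it to direct summands, we see that indecomposable $\tau$-rigid modules correspond, and the first assertion follows.

If~$M$ and~$N$ are non-isomorphic indecomposable $\Lambda$-modules, then every composition $\bar M\to\bar N\to\bar M$ lies in the nilpotent ideal $(\rad\End M)\otimes\bar k$. So~$\bar M$ and~$\bar N$ have no common summand, which gives the second assertion.
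\end{proof}

\emph{From now on, $k$ is algebraically closed.} For $\theta=[P_0]-[P_1]$, where~$P_0$ and~$P_1$ have no common summand, put $\Hom(\theta)=\Hom(P_1,P_0)$ and $\theta(X)=\dim\Hom(P_0,X)-\dim\Hom(P_1,X)$. A general map $P_1\oplus P\to P_0\oplus P$ is isomorphic to the sum of the identity of~$P$ and a general element of~$\Hom(\theta)$. Let $e(\theta,\eta)$ be the minimum of $\dim\Hom(X,Y[1])$ over two-term complexes of projectives $X,Y$ of classes $\theta,\eta$. By semicontinuity, it is attained at a general point of $\Hom(\theta)\times\Hom(\eta)$.

\begin{theorem}\label{theo::recall}
Let~$B$ be a tame algebra.
\begin{enumerate}
 \item \textup{(\cite[Theorem D]{CB})} In each dimension, all but finitely many indecomposable modules~$M$ satisfy $\tau M\cong M$.
 \item \textup{(\cite{DF}, see \cite[Theorem 2.3]{PY})} Every $\theta\in K_0(\proj B)$ is uniquely a sum $\theta_1+\cdots+\theta_r$ such that a general element of each $\Hom(\theta_i)$ is indecomposable and $e(\theta_i,\theta_j)=0$ for $i\neq j$. A general element of $\Hom(\theta)$ is a direct sum of elements of the $\Hom(\theta_i)$.
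 \item \textup{(\cite{GLFS}, see \cite[Theorem 3.8]{PY})} For each term~$\theta_i$ of this \emph{generic decomposition}, either a general element of $\Hom(\theta_i)$ is presilting, or $\theta_i\in\cH(B)$ and the cokernel~$H$ of a general element satisfies $\tau H\cong H$.
 \item \textup{(\cite[Theorem 4.1]{PY})} The cones spanned by the classes of the summands of two-term silting complexes have dense union in $K_0(\proj B)\otimes\bR$.
 \item \textup{(\cite[Theorem 1.5]{AI}, \cite{Fei})} If $\theta(X)\geq0$ for all quotients~$X$ of a module~$M$, then $\Hom(f,M)$ is surjective for some $\ell\geq1$ and some $f\in\Hom(\ell\theta)$.
\end{enumerate}
\end{theorem}

Let $\cP(B)$ be the set of $g$-vectors of modules of projective dimension at most one. In this note, a module is \emph{homogeneous} if each of its indecomposable summands~$H$ satisfies $\pd H\leq1$, $\tau H\cong H$ and $g(H)\in\cH(B)$.

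\begin{corollary}\label{coro::rigidPart}
Let~$B$ be tame. One can attach to each $\theta\in\cP(B)$ a partial tilting module~$U(\theta)$, possibly zero, in such a way that:
\begin{enumerate}
 \item $\theta=g(U(\theta))+g(H)$ for a homogeneous module~$H$ orthogonal to~$U(\theta)$;
 \item $q(\theta)\geq\dim\End U(\theta)$;
 \item if~$U$ is partial tilting, $\pd N\leq1$ and~$N$ is orthogonal to~$U$, then $U(g(U\oplus N))\cong U\oplus U(g(N))$.
\end{enumerate}
\end{corollary}
\begin{proof}
Injectivity is an open condition, so a general element of $\Hom(\theta)$ is injective. The same then holds for each term~$\theta_i$ of the generic decomposition. Choosing general elements of the $\Hom(\theta_i)$, we get pairwise orthogonal modules~$M_i$ with $\pd M_i\leq1$ and $g(M_i)=\theta_i$. Let~$U(\theta)$ be the sum of those with presilting presentation, and~$H$ the sum of the others. The module~$U(\theta)$ depends only on~$\theta$, because $\tau$-rigid modules are determined by their $g$-vectors \cite[Theorem 5.5]{AIR}. This gives~(1).

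We have $\chi(\theta_i,\theta_j)\geq0$ for $i\neq j$, and $q(\theta_i)=0$ whenever $\tau M_i\cong M_i$. This gives~(2).

In the situation of (3), semicontinuity gives $e(g(X),\eta)=0=e(\eta,g(X))$ for each indecomposable summand~$X$ of~$U$ and each term~$\eta$ of the generic decomposition of~$g(N)$. By uniqueness, these vectors together form the generic decomposition of $g(U\oplus N)$.
\end{proof}

Our second reduction needs an elementary fact on quadratic forms.

\begin{lemma}\label{lemm::cone}
Let~$p$ be a rational quadratic form which is non-negative on a rational polyhedral cone~$C$. Let~$Z$ be the span of the lattice points of~$C$ at which~$p$ vanishes. There is a constant~$\kappa$ such that $\dist(\theta,Z)^2\leq\kappa\, p(\theta)$ for all $\theta\in C$.
\end{lemma}
\begin{proof}
After subdividing, we can assume that~$C$ contains no line. We use induction on its dimension. If $p>0$ on $C\setminus\{0\}$, the claim follows by compactness.

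Otherwise,~$p$ vanishes at some $z\neq0$ in the relative interior of a face~$F$. Then~$z$ is a local minimum of~$p$ on the span of~$F$, so it lies in the radical of the restriction of~$p$ to this span. This radical is a rational subspace, so we can take~$z$ to be a lattice point. Thus $z\in Z$.

Given $\theta\in C$, let $t\geq0$ be maximal such that $\theta'=\theta-tz$ is in~$C$. Then~$\theta'$ is in a proper face. Since $p(z+\varepsilon\theta')\geq0$ for all $\varepsilon>0$, the polar form of~$p$ is non-negative at $(z,\theta')$, and hence $p(\theta')\leq p(\theta)$. As $\dist(\theta,Z)=\dist(\theta',Z)$, we conclude by induction.
\end{proof}

\begin{proposition}[Second reduction]\label{prop::distance}
Let~$\Lambda$ be tame. For every quotient algebra~$B$ of~$\Lambda$ and every partial tilting $B$-module~$T$, we have
\[
 \dist(g_B(T),V)^2\leq c\,\dim\End T.
\]
\end{proposition}
\begin{proof}
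If $\tau M\cong M$, then the coordinate of~$g(M)$ at a vertex~$u$, with simple module~$S_u$, is
\begin{equation}\label{eq::topSocle}
 g(M)_u=\dim\Hom(M,S_u)-\dim\Hom(S_u,M).
\end{equation}
The right-hand side is the same over~$B$ and over~$\Lambda$. Both algebras are tame, so Theorem~\ref{theo::recall}~(1) gives $\cH(B)\subset\cH(\Lambda)$.

Let~$C_B$ be the cone of all $\theta\in K_0(\proj B)\otimes\bR$ such that $\theta(X)\geq0$ for every quotient~$X$ of~$DB$. It is rational polyhedral. It contains~$\cP(B)$, since $\Ext^1_B(M,X)=0$ for such~$X$ when $\pd_B M\leq1$. Conversely, each lattice point of~$C_B$ has a positive multiple in~$\cP(B)$ by Theorem~\ref{theo::recall}~(5), since~$f$ is injective when $\Hom(f,DB)$ is surjective.

By Corollary~\ref{coro::rigidPart}, the form~$q_B$ is therefore non-negative on~$C_B$, and the lattice points of~$C_B$ where it vanishes lie in~$V$. As $q_B(g_B(T))=\dim\End T$, Lemma~\ref{lemm::cone} gives the inequality, with a constant depending on the pair $(C_B,q_B)$.

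This pair is determined by the vertices of~$B$, its Cartan matrix, and the set of dimension vectors of the quotients of~$DB$. Since $\dim B\leq\dim\Lambda$, only finitely many pairs occur.
\end{proof}

\section{Two consequences of $m$-tameness}\label{sect::two}

Both results of this section come from counting parameters, a classical method for which we refer to \cite{Drozd} in the derived setting.

\begin{lemma}\label{lemm::parameters}
Let~$\Lambda$ be $m$-tame. Let $(X_z)_{z\in\cX}$ be an algebraic family of complexes of projective $\Lambda$-modules, indexed by an irreducible variety, with~$m$ fixed terms of total dimension~$d$. Then some isomorphism class $\{z\in\cX \mid X_z\cong X_{z_0}\text{ in }D^b(\MOD\Lambda)\}$ has codimension at most~$d$ in~$\cX$. The same holds over~$\Lambda^{\mathrm{op}}$.
\end{lemma}
\begin{proof}
Each~$X_z$ is a sum of at most~$d$ indecomposable objects, each with cohomology of dimension at most~$d$. So there are finitely many families $(Y_w)_{w\in W}$ of bounded complexes, with $\dim W\leq d$, such that every~$X_z$ is isomorphic to some~$Y_w$.

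For each family, the set $\{(z,w)\mid X_z\cong Y_w\}$ is constructible, being the projection of the variety of triples $(z,w,\varphi)$ with $\varphi\colon X_z\to Y_w$ a quasi-isomorphism. One of these sets has dimension at least $\dim\cX$. One of its fibres over~$W$ then has dimension at least $\dim\cX-d$, and this fibre is an isomorphism class.

For~$\Lambda^{\mathrm{op}}$, apply the duality $\Hom(-,\Lambda)$.
\end{proof}

We will use the fact that complexes of projectives with radical differentials are isomorphic in the derived category only if they are isomorphic as complexes.

For derived-tame algebras, the next statement also follows from Bautista's work on Auslander--Reiten triangles \cite{BautistaDerived}. We give a direct proof, which uses only three-term complexes.

\begin{proposition}\label{prop::radical}
Let~$\Lambda$ be $3$-tame. In each dimension, all but finitely many indecomposable modules~$M$ satisfy $\tau M\cong M$, $\pd M\leq1$ and $\Hom(M,\Lambda)=0$. Consequently, $\cH(\Lambda)\subset\cP(\Lambda)\setminus\{0\}$, and
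\begin{equation}\label{eq::radical}
 q(\theta+\eta)=q(\theta)\qquad\text{for all $\theta\in\bR^n$ and $\eta\in V$.}
\end{equation}
\end{proposition}
\begin{proof}
Assume that the set~$\mathcal M$ of non-projective indecomposable modules~$M$ of dimension~$d$ with $\Hom(M,\Lambda)\neq0$ is infinite. For a cofinite subset $\cN\subset\mathcal M$, let~$\ell(\cN)$ be the largest~$\ell$ for which there is a non-zero composition
\[
 N_\ell\to\cdots\to N_0\to\Lambda
\]
in which the~$N_i$ are in~$\cN$ and the maps between them are not isomorphisms. This number is finite by the Harada--Sai lemma. Choose~$\cN$ with~$\ell(\cN)$ minimal, so that removing finitely many modules from~$\cN$ does not change it. Compositions of maximal length then provide infinitely many distinct modules $M_1,M_2,\ldots$ in~$\cN$ and non-zero maps $f_i\colon M_i\to\Lambda$ such that $f_ih=0$ for every non-isomorphism $h\colon M_j\to M_i$.

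Let $M=M_1\oplus\cdots\oplus M_s$, with minimal presentation $P_1\to P_0$. For $z=(z_i)\in(k^t)^s$, let $f_z\colon M\to\Lambda^t$ have components $z_i\otimes f_i$. It yields a complex $P_1\to P_0\to\Lambda^t$ with radical differentials. Its total dimension is at most $\kappa s+t\dim\Lambda$, for an integer~$\kappa$ depending only on~$\Lambda$ and~$d$.

If~$z$ and~$z'$ give isomorphic complexes, then $f_{z'}\varphi=\psi f_z$ for some $\varphi\in\Aut(M)$ and $\psi\in\Aut(\Lambda^t)$. By the choice of the~$f_i$, composing with~$\varphi$ only rescales each~$z'_i$. So isomorphism classes have dimension at most $s+t^2\dim\Lambda$, and Lemma~\ref{lemm::parameters} gives
\[
 st-s-t^2\dim\Lambda\leq\kappa s+t\dim\Lambda.
\]
This is false for $t=\kappa+2$ and~$s$ large.

Thus almost all indecomposable modules~$M$ of dimension~$d$ satisfy $\Hom(M,\Lambda)=0$. By the same argument over~$\Lambda^{\mathrm{op}}$, almost all satisfy $\Hom(D\Lambda,M)=0$. Almost all satisfy $\tau M\cong M$ as well, and then $\Hom(D\Lambda,\tau M)=0$ means that $\pd M\leq1$. For such an~$M$ and any projective~$P$,
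\[
 \chi(g(M),[P])=-\dim\Ext^1(M,P)=-\dim\Hom(P,M)=-\chi([P],g(M)).
\]
So~$g(M)$ is a non-zero element of the radical of~$q$, which proves the last assertions.
\end{proof}

The second result is a rough analogue, for presilting complexes, of the classification of derived-tame local and two-point algebras in \cite{BDF}. We make no attempt to optimize the constant.

\begin{proposition}\label{prop::bounded}
Let~$\Lambda$ be $4$-tame. If~$X$ and~$Y$ are indecomposable summands of the same $\tau$-rigid module, then $\dim\Hom(X,Y)\leq34$.
\end{proposition}
\begin{proof}
Let~$P$ be a two-term presilting complex, and let~$E$ be its endomorphism algebra in $K^b(\proj\Lambda)$. We first transfer Lemma~\ref{lemm::parameters} to~$E$.

Consider a family of three-term complexes~$Z_z$ of projective $E$-modules, with fixed terms and radical differentials $f_z,f'_z$. View these as morphisms between sums of summands of~$P$. Using fixed linear sections, lift them to chain maps and choose a null-homotopy of their composition. The total complexes form an algebraic family of four-term complexes~$X_z$ of projective $\Lambda$-modules.

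We claim that $X_z\cong X_{z'}$ implies $Z_z\cong Z_{z'}$. Let~$\cE$ be the truncation in degrees~$\leq0$ of the dg endomorphism algebra of~$P$. It is quasi-isomorphic to the latter, since~$P$ is presilting. Hence $-\otimes^{\mathbf L}_{\cE}P$ is fully faithful on perfect dg $\cE$-modules. Our lifts define a twisted complex over~$\cE$, which is sent to~$X_z$ by this functor and to~$Z_z$ by $-\otimes^{\mathbf L}_{\cE}E$. The claim follows.

By Lemma~\ref{lemm::parameters}, it is therefore impossible to have, for every $r\geq1$, such a family whose terms have~$O(r)$ summands and whose isomorphism classes all have codimension at least~$r^2$. We use this three times. In the first two steps,~$P$ is indecomposable, so that~$E$ is local with radical~$J$.

\smallskip
\emph{Step 1: $\dim J/J^2\leq1$.} Otherwise, take $x,y\in J$ independent modulo~$J^2$, and take $w\neq0$ in the last non-zero power of~$J$. Consider the complexes
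\[
 E^{2r}\xrightarrow{\ Ax+By\ }E^{2r}\xrightarrow{\ Cw\ }E^r,
\]
where $A,B,C$ are scalar matrices. They form a space of dimension~$10r^2$. Reducing an isomorphism between two of them modulo~$J$ shows that the two triples $(A,B,C)$ lie in the same orbit of $\GL_{2r}\times\GL_{2r}\times\GL_r$. This group has dimension~$9r^2$, a contradiction. Thus $E\cong k[x]/(x^\ell)$ for some~$\ell$.

\smallskip
\emph{Step 2: $\ell\leq17$.} Assume that $\ell\geq18$. Let $W=k^{6r}$, with its standard subspaces $F^0\subset F^1\subset F^2$ of dimensions $2r,4r,5r$, and let $N=W\otimes k[[x]]$. Let~$\Delta$ be the diagonal matrix with entries $1,x,x^2,x^3$, repeated $2r,2r,r,r$ times.

Let~$\cX$ be the non-empty open set of all $(\gamma_1,\gamma_2,\gamma_3)\in\GL(W)^3$ with $\sum_i\gamma_iF^0=W$, and put $N_i=\gamma_i\Delta N$. Then $x^3N\subset N_i\subset N$ and $N_1+N_2+N_3=N$. Moreover,
\begin{equation}\label{eq::flags}
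 \gamma_iF^j=\{w\in W\mid x^jw\in N_i+x^{j+1}N\}\qquad(j=0,1,2).
\end{equation}
The inclusions $x^6N_1\subset x^3N_2\subset N_3$ have matrices $f=x^3\Delta^{-1}\gamma_2^{-1}\gamma_1\Delta$ and $f'=x^3\Delta^{-1}\gamma_3^{-1}\gamma_2\Delta$, with entries in~$k[x]$. Since $2(\ell-9)\geq\ell$, we get complexes
\[
 E^{6r}\xrightarrow{\ x^{\ell-9}f\ }E^{6r}\xrightarrow{\ x^{\ell-9}f'\ }E^{6r}.
\]

Up to isomorphism, such a complex determines the diagram $(f,f')$ modulo~$x^9$. Hence it determines the module $N_3/x^9N_3$ together with its three submodules $x^6N_i/x^9N_3$. Their sum is $x^6N/x^9N_3$. Reducing this sum modulo~$x^3$, we recover $N/x^3N$ with its submodules $N_i/x^3N$. By~\eqref{eq::flags}, we recover the three flags $\gamma_iF^\bullet$ up to the action of~$\GL(W)$.

Each flag varies in a variety of dimension~$13r^2$. So isomorphism classes have codimension at least $39r^2-36r^2$, a contradiction.

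\smallskip
\emph{Step 3.} Let~$P'$ and~$P''$ be the minimal presentations of~$X$ and~$Y$. Their sum is presilting, and $\Hom(X,Y)$ is a quotient of $\Hom(P',P'')$. If $X\cong Y$, we are done by Step~2. Otherwise, take $P=P'\oplus P''$ and the family of all morphisms $(P')^r\to(P'')^r$. The isomorphism classes are orbits of a group of dimension at most~$34r^2$. It follows that $\dim\Hom(P',P'')\leq34$.
\end{proof}

\section{Proof of Theorems~\ref{theo::finite} and~\ref{theo::growth}}\label{sect::proof}

Write $\delta=\delta(\Lambda)=\dim V$. We begin with the upper bound. As in \cite{MP}, we pass to quotient algebras over which $\tau$-rigid modules become partial tilting.

\begin{proposition}\label{prop::upper}
If~$\Lambda$ is $4$-tame, then $r_\Lambda(L)\leq cL^\delta$ for all $L\geq1$.
\end{proposition}
\begin{proof}
It suffices to count the basic $\tau$-rigid modules~$T$ with a given support. Let~$A$ be the quotient of~$\Lambda$ by the vertices outside this support, and let $B=\Lambda/\ann T$. Then~$T$ is $\tau$-rigid over~$A$ and over~$B$. Being faithful over~$B$, it is a partial tilting $B$-module \cite[Lemma 2.1 and Proposition 1.4]{AIR}.

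We claim that $g_A(T)=g_B(T)$. Let~$f$ be the minimal presentation of~$T$ over~$A$. Then $f\otimes_AB$ is the sum of the minimal presentation over~$B$, an isomorphism, and a map $P\to0$. Since~$T$ is $\tau$-rigid, $\Hom(f,T)$ is surjective \cite[Proposition 2.4]{AIR}, so $\Hom(P,T)=0$. As~$T$ is sincere over~$B$, we get $P=0$, and the claim is proved.

By Proposition~\ref{prop::bounded}, we have $\dim\End T\leq34n^2$. By Proposition~\ref{prop::distance}, the lattice point~$g_A(T)$ is then within distance~$c$ of~$V$. Its norm is at most $c\dim T$, and it determines~$T$. There are at most~$cL^\delta$ lattice points of norm at most~$cL$ within a bounded distance of~$V$.
\end{proof}

We turn to the lower bound. Until the end of the proof of Proposition~\ref{prop::lower}, we assume that~$\Lambda$ is $3$-tame and satisfies the following condition:
\begin{itemize}
 \item[$(*)$] $\dim\Hom(X,Y)\leq c$ whenever~$X$ and~$Y$ are indecomposable summands of the same tilting module.
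\end{itemize}
Every partial tilting module is a summand of a tilting module. So by Proposition~\ref{prop::distance}, the $g$-vectors of indecomposable partial tilting modules are within a bounded distance of~$V$. Together with~\eqref{eq::radical}, this gives
\begin{equation}\label{eq::sum}
 q\bigl(g(X_1)+\cdots+g(X_s)\bigr)\leq cs^2
\end{equation}
for all indecomposable partial tilting modules $X_1,\ldots,X_s$, orthogonal or not.

For a basic partial tilting module~$U$, let $W(U)\subset\bR^n$ be the span of the vectors $g(U'\oplus H)$, where $U'\in\add U$ and~$H$ is homogeneous and orthogonal to~$U$.

\begin{lemma}\label{lemm::proper}
If $W(U)=\bR^n$, then~$U$ is a tilting module.
\end{lemma}
\begin{proof}
The vectors $g(U'\oplus H)$ are closed under addition. If they span~$\bR^n$, their positive rational multiples include all the rational points of a non-empty open cone. By Theorem~\ref{theo::recall}~(4), this cone meets the interior of the cone of a two-term silting complex. Hence some $\theta=g(U'\oplus H)$ is a combination, with positive integer coefficients, of the classes of the~$n$ indecomposable summands of this complex. This is its generic decomposition, so~$U(\theta)$ has~$n$ non-isomorphic indecomposable summands.

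On the other hand, $q(g(H))=0$ by~\eqref{eq::radical}. Corollary~\ref{coro::rigidPart}~(2) gives $U(g(H))=0$, and Corollary~\ref{coro::rigidPart}~(3) gives $U(\theta)\cong U'\in\add U$.
\end{proof}

\begin{lemma}\label{lemm::complement}
Let~$U$ be a basic partial tilting module which is not tilting. There is an indecomposable module~$X_U$ such that $U\oplus X_U$ is partial tilting, $g(X_U)\notin W(U)$, and $\dim X_U\leq c(1+\dim U)$.
\end{lemma}
\begin{proof}
Consider Bongartz's universal extension
\[
 0\to\Lambda\to E\to U^s\to0,\qquad s=\dim\Ext^1(U,\Lambda)\leq c\dim U.
\]
The module $U\oplus E$ is tilting, so the $g$-vectors of its summands span~$\bR^n$. By Lemma~\ref{lemm::proper}, some indecomposable summand~$X_U$ of~$E$ has its $g$-vector outside~$W(U)$.

Let $m_1,m_2,\ldots$ be the multiplicities of the indecomposable summands of~$E$; there are at most~$n$ of them. By~\eqref{eq::sum},
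\[
 \sum_i m_i^2\leq\dim\End E=q\bigl(g(\Lambda)+s\,g(U)\bigr)\leq c(1+s)^2.
\]
Thus $\sum_i m_i\leq c(1+s)$. Since $\Ext^1(U,X_U)=0$, the map $\Hom(E,X_U)\to\Hom(\Lambda,X_U)$ is surjective. By~$(*)$, we get $\dim X_U\leq c\sum_i m_i\leq c(1+\dim U)$.
\end{proof}

We fix a choice of~$X_U$ for each~$U$, including $U=0$.

\begin{proposition}\label{prop::lower}
If~$\Lambda$ is $3$-tame and satisfies~$(*)$, then there is $c_1>0$ such that $t_\Lambda(L)\geq c_1L^\delta$ for all $L\geq\dim\Lambda$.
\end{proposition}
\begin{proof}
Put $d(\theta)=\chi([\Lambda],\theta)$, so that $d(g(M))=\dim M$ when $\pd M\leq1$. Let~$\Sigma$ be the monoid generated by~$\delta$ linearly independent elements of~$\cH(\Lambda)$. It is contained in $\cP(\Lambda)\cap V$, and the number of its elements with $d(\theta)\leq L$ has order~$L^\delta$. It is therefore enough to construct a map $\theta_0\mapsto T$ from~$\Sigma$ to basic tilting modules, with fibres of bounded size, such that $\dim T\leq c(1+d(\theta_0))$.

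Start from $\theta_0\in\Sigma$. Given $\theta_j\in\cP(\Lambda)$, let~$U_j$ be the basic module with $\add U_j=\add U(\theta_j)$. If~$U_j$ is tilting, stop. Otherwise, put
\[
 \theta_{j+1}=\theta_j+g(X_{U_j})\in\cP(\Lambda).
\]
Write $\theta_j=g(U(\theta_j))+g(H_j)$ as in Corollary~\ref{coro::rigidPart}~(1). The module $H_j\oplus X_{U_j}$ is orthogonal to~$U(\theta_j)$, so~$U_j$ is a summand of~$U_{j+1}$ by Corollary~\ref{coro::rigidPart}~(3). Moreover, $\theta_j\in W(U_j)$, so that $\theta_{j+1}\notin W(U_j)$. Since $\theta_{j+1}\in W(U_{j+1})$, the summand~$U_j$ is proper. The process thus stops after $s\leq n$ steps, at a basic tilting module $T=U_s$.

We have $\Ext^1(T,H_s)=0$ and $\Hom(T,H_s)\cong\Hom(T,\tau H_s)\cong D\Ext^1(H_s,T)=0$. As~$T$ is tilting, this forces $H_s=0$, so $\theta_s=g(U(\theta_s))$.

For all~$j$ we have $\dim U_j\leq d(\theta_j)$. Lemma~\ref{lemm::complement} then gives $d(\theta_{j+1})\leq c(1+d(\theta_j))$. Since $s\leq n$, we obtain $\dim T\leq c(1+d(\theta_0))$.

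It remains to bound the fibres. By~\eqref{eq::radical} and~\eqref{eq::sum},
\[
 \dim\End U(\theta_s)=q(\theta_s)=q(\theta_s-\theta_0)\leq cn^2.
\]
So the multiplicities of the summands of~$T$ in~$U(\theta_s)$ are bounded, and a given~$T$ leaves boundedly many possibilities for~$\theta_s$. It also leaves boundedly many possibilities for the chain $U_0,\ldots,U_{s-1}$ of summands of~$T$. These data determine $\theta_0=\theta_s-\sum_{j<s}g(X_{U_j})$.
\end{proof}

We can now conclude. If~$\Lambda$ is $4$-tame, then~$(*)$ holds by Proposition~\ref{prop::bounded}. Theorem~\ref{theo::growth} follows from Propositions~\ref{prop::upper} and~\ref{prop::lower}, and Lemma~\ref{lemm::field} extends it to any field.

In Theorem~\ref{theo::finite}, the implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. For the other two, Lemma~\ref{lemm::field} allows us to assume that~$k$ is algebraically closed. If (3) holds, then~$(*)$ holds trivially, and Proposition~\ref{prop::lower} gives $\delta=0$.

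If $\delta=0$, then~$\cH(\Lambda)$ is empty by Proposition~\ref{prop::radical}. The modules of a given dimension have finitely many $g$-vectors, so there are finitely many indecomposable modules in each dimension. By the second Brauer--Thrall theorem \cite{Bautista,Bongartz}, an algebra with this property is representation-finite. This proves Theorem~\ref{theo::finite}.

\section{Proof of Theorem~\ref{theo::gentle} and two examples}\label{sect::gentle}

Let $\Lambda=kQ/I$ be gentle, with core~$Q'$. We use the description of string and band modules from \cite{BR}, and we regard bands as flows on~$Q$, as in \cite{Berggren}.

At each vertex, the ends of arrows can be divided into two \emph{sides}~$\sigma$ and~$\bar\sigma$, possibly empty, with the following properties. Each side contains at most one incoming and at most one outgoing end. An incoming arrow~$\beta$ and an outgoing arrow~$\alpha$ are on the same side exactly when $\beta\alpha\in I$. A walk is then a string precisely when it leaves each intermediate vertex by the side opposite to the one by which it arrived.

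For a band~$b$, let $f_b(\alpha)$ be the number of occurrences of~$\alpha^{\pm1}$ in~$b$. Let $F\subset\bR^{Q'_1}$ be the span of the vectors~$f_b$.

\begin{lemma}\label{lemm::flows}
We have $\delta(\Lambda)=\dim F$.
\end{lemma}
\begin{proof}
Let~$M$ be a band module on~$b$ whose Jordan block has size~$m$. The arrow~$\alpha$ acts on~$M$ with rank $f(\alpha)=mf_b(\alpha)$. Since $\tau M\cong M$, counting peaks and deeps in~\eqref{eq::topSocle} gives
\[
 2g(M)_u=\sum_{s(\alpha)=u}f(\alpha)-\sum_{t(\alpha)=u}f(\alpha).
\]
There are finitely many string modules in each dimension, so~$\cH(\Lambda)$ consists of these vectors~$g(M)$. We thus have a linear surjection $F\to V$. It remains to see that~$f$ is, in turn, a linear function of~$g(M)$. By Proposition~\ref{prop::radical}, we can choose the parameter of~$M$ so that $\pd M\leq1$.

Let $\alpha\colon u\to u'$ be an arrow, and let~$\beta$ be the arrow ending at~$u$ with $\beta\alpha\in I$. If there is none, the term involving~$\beta$ below is zero. The left module $N=\Lambda e_{u'}/\Lambda\alpha$ has a projective resolution beginning with
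\[
 \Lambda e_{s(\beta)}\xrightarrow{\ \cdot\beta\ }\Lambda e_u\xrightarrow{\ \cdot\alpha\ }\Lambda e_{u'}.
\]
Each passage of~$b$ through~$u$ uses exactly one end on the side containing the start of~$\alpha$. Hence the kernel of~$\alpha$ on~$Me_u$ is the image of~$\beta$, that is, $\Tor_1^\Lambda(M,N)=0$. Tensoring a resolution $0\to P_1\to P_0\to M\to0$ with~$N$, we see that $f(\alpha)=\dim Me_{u'}-\dim(M\otimes_\Lambda N)$ is a linear function of~$g(M)$.
\end{proof}

For $f\in\bR^{Q'_1}$ and a side~$\sigma$, let~$f(\sigma)$ be the sum of the values of~$f$ over the ends of arrows of~$Q'$ lying in~$\sigma$. We claim that~$F$ is the space of solutions of the equations
\begin{equation}\label{eq::switch}
 f(\sigma)=f(\bar\sigma),\qquad\text{one for each vertex of~$Q'$.}
\end{equation}

To see this, let~$G$ be the directed graph whose vertices are the sides at the vertices of~$Q'$. Each letter~$\alpha^{\pm1}$ with $\alpha\in Q'_1$, leaving by a side~$\sigma$ and arriving by a side~$\rho$, gives an edge $\sigma\to\bar\rho$. As an undirected graph,~$G$ is a double cover of~$Q'$. Its closed directed paths are the powers of bands, and every edge lies on one of them.

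Each~$f_b$ solves~\eqref{eq::switch}, and some sum of them is positive on all of~$Q'_1$. So the space of solutions is spanned by non-negative integer solutions. Given such a solution~$f$, put the weight~$f(\alpha)$ on both edges~$\alpha^{\pm1}$ of~$G$. By~\eqref{eq::switch}, the incoming and outgoing weights agree at each vertex of~$G$, so this weighting is a sum of directed cycles. Thus~$2f$ is a sum of vectors~$f_b$, and the claim is proved.

A linear relation between the~$v$ equations~\eqref{eq::switch} is the same as a function~$\varphi$ on the vertices of~$G$ which is constant along edges and satisfies $\varphi(\bar\sigma)=-\varphi(\sigma)$. The dimension of the space of relations is therefore the number of components of~$Q'$ whose preimage in~$G$ is disconnected.

If a band contains both~$\alpha$ and~$\alpha^{-1}$, then the preimage of its component is connected. Conversely, a connected preimage is strongly connected, since each of its edges lies on a directed cycle. It then contains a closed directed path through~$\alpha$ and~$\alpha^{-1}$, for any arrow~$\alpha$ of the component. So the space of relations has dimension~$o$, and $\dim F=a-(v-o)$. By Lemma~\ref{lemm::flows}, Theorem~\ref{theo::gentle} is proved.

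\begin{example}
The proof in \cite{Plamondon} reduces to two classes of gentle algebras, each equal to its own core. In type~$\widetilde A_m$, we have $a=v$ and $o=1$. For two cycles joined by a possibly trivial string, with one relation on each cycle at the point of attachment, we have $a=v+1$ and $o=0$. In both cases $\delta=1$, so the number of tilting modules grows linearly, although the algebras of the second class have infinitely many bands.
\end{example}

\begin{example}
Let $n\geq2$, and let~$Q$ have two arrows $\alpha_i,\beta_i\colon i\to i+1$ for $1\leq i<n$, with relations $\alpha_i\beta_{i+1}$ and $\beta_i\alpha_{i+1}$. The core is~$Q$. Up to inversion, every band is a word in the~$\alpha_i$ and the~$\beta_i^{-1}$, so $o=1$ and $\delta=n-1$. This is the largest exponent that can occur in Theorem~\ref{theo::growth} for an algebra with~$n$ vertices, since~$q$ vanishes on~$V$ but not at~$[\Lambda]$.
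\end{example}

\begin{remark}
For gentle algebras, Theorem~\ref{theo::growth} is analogous to the polynomial growth of the number of simple closed geodesics on a hyperbolic surface. Mirzakhani's asymptotic formula \cite{Mirzakhani} suggests that $t_\Lambda(L)/L^{\delta(\Lambda)}$ should converge. We determine only the order of growth, and do not prove that this limit exists.
\end{remark}

\end{document}
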